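\documentclass[aps,prb,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\hX}{\hat{X}}
\newcommand{\hZ}{\hat{Z}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hE}{\hat{E}}
\newcommand{\ha}{\hat{a}}
\newcommand{\hb}{\hat{b}}
\newcommand{\done}{\hfill$\square$}

\newtheorem{result}{Result}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal quantum codes from stabilizer quantum many-body scars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stabilizer states can be quantum many-body scars (QMBS) of a local Hamiltonian even when their stabilizers are nonlocal. We determine how many degenerate scars of this kind a Hamiltonian can have, given how hard they are to distinguish. If an $[[N,k,d]]$ stabilizer code is an entire eigenspace of a finite-range Hamiltonian in $D$ dimensions, then $k\,d^{1/D}=O(N)$. We attain this bound, up to a constant, in every dimension and at every distance up to order $N$. The parent Hamiltonians are of the factorized form introduced by Dooley. We prove that for almost all couplings they have no other zero modes, and that their terms act irreducibly on the rest of the Hilbert space. In particular, a finite-range qubit chain can have a degenerate infinite-temperature level that is exactly a stabilizer code of linear distance. The ground space of a local stabilizer Hamiltonian on a chain, by comparison, has bounded distance.
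\end{abstract}

\maketitle

\emph{Introduction.} Quantum many-body scars (QMBS) are highly excited eigenstates whose local properties differ from those of the thermal ensemble at the same energy \cite{SM,Turner}. Several exactly known QMBS are stabilizer states. They include the rainbow state \cite{Rainbow} and scars of lattice gauge theories \cite{Hartse}, and are closely related to the antipodal Bell pair eigenstates \cite{CY}.

Dooley identified a mechanism common to these examples \cite{Dooley}. If a stabilizer element is the product of two local Pauli strings, then their difference annihilates the state, however far apart they are. Hokkyo independently found this mechanism, proved that it is also necessary once phases are allowed, and derived a sharp limit on how thermal a stabilizer eigenstate of a two-body Hamiltonian can be \cite{Hokkyo}. Qian and Liu extended that limit to states with magic \cite{QianLiu}. The factorization results guarantee a zero mode, but they do not identify the whole zero-energy space. The case of multiple stabilizer QMBS is listed as future work in Ref.~\cite{Dooley}, whose toric code example has four.

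A degenerate space of stabilizer QMBS is described by two numbers: its dimension $2^k$, and its code distance $d$, the least number of qubits needed to tell two of its states apart. For ground spaces of local stabilizer Hamiltonians one has $d=O(N^{1-1/D})$ \cite{BT} and, for $D\ge2$, $k\,d^{2/(D-1)}=O(N)$ \cite{BPT}. Other results concern approximate codes spanned by excited states \cite{Brandao}, nonstabilizer codes inside a larger ground space \cite{MO}, and excited levels of commuting two-body Hamiltonians, for which $d\le2$ \cite{Cao}.

In this work we show that the optimal trade-off for stabilizer eigenspaces is $k\,d^{1/D}=\Theta(N)$. This is the scaling of the bound for local \emph{classical} codes \cite{BPT}, and it permits $d\propto N$ in every dimension. We first prove the upper bound. We then strengthen Dooley's result by giving a condition under which the parent Hamiltonian has no unwanted zero modes. Finally, we construct codes that meet both the bound and the condition.

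\emph{Stabilizer codes on a lattice.} We place $N=\Lambda^D$ qubits on $\{1,\dots,\Lambda\}^D$, with open boundaries. Pauli strings are Hermitian, and their \emph{weight} is the size of their support. A string is \emph{$\ell$-local} if its support fits in a cube of $\ell^D$ sites. A Hamiltonian is $\ell$-local if it is a linear combination of such strings.

A \emph{stabilizer code} $\cC$ is the common $+1$ eigenspace of an abelian group $\cS$ of Pauli strings not containing $-1$. It has dimension $2^k$ when $\cS$ has $N-k$ independent generators. Its distance $d$ is the least weight of a string outside $\pm\cS$ that commutes with $\cS$. We also call generators \emph{checks}. In a CSS code each check is a product of $\hX$ operators only or of $\hZ$ operators only.

Following Ref.~\cite{Dooley}, we call $\hP\in\cS$ \emph{factorizable} if $\hP=\hP^{(1)}\hP^{(2)}$ with two non-trivial $\ell$-local strings. The $\ell$-local \emph{parent Hamiltonian} of $\cC$ is
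\begin{equation}
\hat H_J=\sum_\alpha J_\alpha\big(\hP^{(1)}_\alpha-\hP^{(2)}_\alpha\big),\qquad J_\alpha\in\mathbb{R}, \label{eq:H}
\end{equation}
where $\alpha$ runs over all such factorizations. The main result of Ref.~\cite{Dooley} gives $\cC\subseteq\ker\hat H_J$. As $\hat H_J$ is traceless, zero energy corresponds to infinite temperature.

\emph{The optimal trade-off.} Our main result is the following.

\begin{result}\label{res:main}
Let $D\ge1$.

(a) If a stabilizer code with $k\ge1$ is an entire eigenspace of an $\ell$-local Hamiltonian, $\ell\ge2$, then
\begin{equation}
k\,d^{1/D}\le D(\ell-1)N. \label{eq:bound}
\end{equation}

(b) There are constants $\ell$ and $c>0$, depending only on $D$, with the following property. For every $N=\Lambda^D$ and $1\le d\le cN$ there is a CSS code $\cC$ of distance at least $d$, with
\begin{equation}
k\ge cN/d^{1/D},
\end{equation}
whose $\ell$-local parent Hamiltonian satisfies $\ker\hat H_J=\cC$ for almost all $J$. Moreover, no proper nonzero subspace of $\cC^\perp$ is invariant under all $\hat H_J$.
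\end{result}

We prove (a) in two steps. The first adapts an argument for stabilizer states \cite{VdN,Hokkyo}. Suppose that $\cC=\ker(\hat H-E)$. Let $\cS'$ be generated by the elements of $\cS$ supported on a union of two cubes of side $\ell$, and let $\hat\Pi$ and $\hat\Pi'$ be the two code projectors. Sort the strings in $\hat H-E$ into cosets of $\cS$, ignoring phases, and pick one of them, $\hP_\gamma$, from each coset. Two such strings in the same coset differ by a phase and an element of $\cS'$. Hence
\begin{equation*}
(\hat H-E)\hat\Pi=\sum_\gamma h_\gamma\hP_\gamma\hat\Pi,\quad
(\hat H-E)\hat\Pi'=\sum_\gamma h_\gamma\hP_\gamma\hat\Pi',
\end{equation*}
with the same coefficients $h_\gamma$. The operators $\hP_\gamma\hat\Pi$ have disjoint Pauli expansions, so every $h_\gamma$ vanishes. The code of $\cS'$ therefore lies in the eigenspace, and $\cS'=\cS$.

For the second step, let $s\ge0$ be the largest integer with $s^D<d$. Along each axis, alternate $s$ ``block'' coordinates with $\ell-1$ ``corridor'' coordinates, starting with a block. This gives blocks $A_i$ of fewer than $d$ qubits and a remainder $B$ with
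\begin{equation*}
|B|\le\frac{D(\ell-1)N}{s+\ell-1}\le\frac{D(\ell-1)N}{d^{1/D}} .
\end{equation*}
A cube of side $\ell$ meets at most one block.

Regard $\cS$ as a vector space over $\F$. Let $\cS_i$ consist of its elements supported in $A_i$, and let $\cS|_i$ consist of the restrictions of all its elements to $A_i$. Every string on $A_i$ that commutes with $\cS$ lies in $\pm\cS_i$, so
\begin{equation}
2|A_i|=\dim\cS_i+\dim\cS|_i . \label{eq:clean}
\end{equation}
Take the $r$ elements of bases of all the $\cS_i$, and complete them to a basis of $\cS$ using elements supported on two cubes. Each added element meets at most two blocks, so $\sum_i\dim\cS|_i\le r+2(N-k-r)$. Summing Eq.~\ref{eq:clean} gives $2(N-|B|)\le2(N-k)$, that is, $k\le|B|$. \done

The rest of the paper proves (b).

\emph{Excluding other zero modes.} We call a qubit a \emph{spectator} if its $\hZ$ operator is a check and no other check, or chosen factor of a check, acts on it.

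\begin{definition}
A set of checks is anchored if it consists of $\ell$-local strings $\hat T_\beta$ and factorizable strings $\hP_1,\hP_2,\dots$ with the following property. For each $\alpha$, some string $\hat R_\alpha$ among the $\hat T_\beta$ and $\hP_1,\dots,\hP_{\alpha-1}$ anticommutes with $\hP^{(1)}_\alpha$ and commutes with $\hP^{(1)}_{\alpha'}$ for all $\alpha'>\alpha$.
\end{definition}
This is an analogue of the graph infection rule of quantum control \cite{BG}.

\begin{result}\label{res:kernel}
If $\cS$ is generated by an anchored set together with the checks of two neighbouring spectators, and $\ell\ge2$, then $\ker\hat H_J=\cC$ for almost all $J$.
\end{result}

The determinant of $\hat H_J$ on $\cC^\perp$ is a polynomial in $J$. It is therefore enough to find one \emph{complex} $J$ at which the kernel is $\cC$. On the qubits other than the two spectators, set
\begin{equation}
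\hat W=\sum_\alpha\big(\hP^{(1)}_\alpha-\hP^{(2)}_\alpha\big)+\mathrm{i}\sum_\beta(1-\hat T_\beta),
\end{equation}
with sums over the anchored set. Suppose that $\hat W\ket\psi=0$. The imaginary part of $\langle\psi|\hat W\ket\psi$ is a sum of nonnegative terms, so every $\hat T_\beta$ fixes $\ket\psi$.

Assume inductively that $\hP_1,\dots,\hP_{\alpha-1}$ also fix $\ket\psi$. Only the terms with $\alpha'\ge\alpha$ then contribute to $\hat W\ket\psi$. Since $\hat R_\alpha\in\cS$, it has the same commutation relation with both factors of each check. Applying $(1-\hat R_\alpha)/2$ thus leaves $(\hP^{(1)}_\alpha-\hP^{(2)}_\alpha)\ket\psi=0$, so $\hP_\alpha$ fixes $\ket\psi$. By induction, all anchored checks fix $\ket\psi$.

Now add the spectator terms $g_1(1-\hZ)+g_2(1-\hZ')+g_3(1-\hZ\hZ')$, with $g_1+g_2+g_3$ chosen to cancel the identity component of $\hat W$. The total has the form of Eq.~\ref{eq:H}, because the difference of any two local stabilizer elements is an allowed term. The added operator vanishes when $\hZ=\hZ'=1$. In the other three sectors it equals $2(g_1+g_2)$, $2(g_1+g_3)$ and $2(g_2+g_3)$. At fixed $g_1+g_2+g_3$, we can keep these three numbers out of the spectrum of $-\hat W$. The kernel is then exactly $\cC$. \done

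\emph{A compressed surface code tile.} A square of surface code with side $m$ uses of order $m^2$ qubits. We now reproduce its boundary properties with $O(m)$ qubits. The starting point is the circle bundle codes of Refs.~\cite{HHO,PK1}, in which rings are joined with rotations and the distance reaches $N/\log N$. We replace the rotations by the M\"obius maps of Bourgain and Yehudayoff \cite{BY}.

Put $\delta=1/10$ and $\lambda=(2^{-15}\delta^3)^{1/2}$. We fix two ingredients, independent of $m$, whose existence is shown in End Matter, Sec.~\ref{app:ingredients}.

The first is a list of increasing diffeomorphisms $\varphi_1,\dots,\varphi_\Delta$ of the circle $\mathbb{R}/\mathbb{Z}$. Their derivatives lie in $[\frac12,2]$, inversion permutes the list, and for some $\eta>0$,
\begin{equation}
\frac1\Delta\sum_{j=1}^\Delta|U\cap\varphi_j^{-1}(V)|\le\lambda\sqrt{|U||V|} \label{eq:expand}
\end{equation}
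for all sets of measure $|U|,|V|\le\eta$. We lift the maps to $\mathbb{R}$.

The second is a pair of subspaces $K,K'\subset\F^{\Delta+1}$, with coordinates labelled $0,\dots,\Delta$ and unit vectors $e_j$. Every nonzero vector of $K$, $K'$, $K^\perp$ or $K'^\perp$ has at least $\delta\Delta$ ones among the coordinates $1,\dots,\Delta$. In addition,
\begin{equation}
K\cap K'=\{0,v^*\},\qquad K^\perp\cap K'^\perp=\{0,u^*\}, \label{eq:KK}
\end{equation}
with $v^*_0=u^*_0=1$.

Take a ring of $2m$ sites, $m\ge3$, with $\Delta+1$ qubits per site. Let $\hX_i(u)$ and $\hZ_i(u)$ act on the qubits of site $i$ selected by $u\in\F^{\Delta+1}$. Choose a linear projection $p$ onto $K$, put $\bar p=1+p$, and define
\begin{equation}
\begin{aligned}
\ha_i(u)&=\hX_i(u)\,\hX_{i-1}(\bar p^{T}u),\\
\hb_i(v)&=\hZ_i(v)\,\hZ_{i+1}(pv).
\end{aligned}\label{eq:ab}
\end{equation}
Since $p+\bar p=1$ and $\bar pp=0$, the strings $\ha_{i'}(u)$ and $\hb_i(v)$ anticommute exactly when $u\cdot v=1$ and $i'\in\{i,i+1\}$. The ring thus carries $\Delta+1$ commuting copies of the Ising bond algebra, one for each $e_j$. On a second ring of $m$ sites, define $\ha'_s$ and $\hb'_s$ in the same way from $K'$.

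Let $f_j(i)=\lfloor m\varphi_j(i/2m)\rfloor$. This function increases in steps of $0$ or $1$, takes each integer value between one and four times, and obeys $f_j(i+2m)=f_j(i)+m$. Let $g_j(s)$ be the largest $i$ with $f_j(i)=s$. For each $j\ge1$ we join the rings by the \emph{band checks}
\begin{equation}
\begin{aligned}
\hat A_{j,s}&=\ha'_s(e_j)\prod_{i:\,f_j(i)=s}\ha_i(e_j),\\
\hat B_{j,i}&=\begin{cases}\hb'_s(e_j)\,\hb_i(e_j)&\text{if } i=g_j(s),\\ \hb_i(e_j)&\text{otherwise.}\end{cases}
\end{aligned}\label{eq:band}
\end{equation}
For $j=0$, write $\hat O_{2s}=\ha'_s(e_0)$ and $\hat O_{2s+1}=\hb'_s(e_0)$, with indices modulo $2m$. We join the second ring to itself by the \emph{fold checks}
\begin{equation}
\hat F_0=\hat O_0,\quad\hat F_r=\hat O_r\hat O_{-r}\ \ (0<r<m),\quad\hat F_m=\hat O_m. \label{eq:fold}
\end{equation}
Any two of these checks contain zero or two anticommuting pairs of factors, so they define a CSS code, which we call a \emph{tile}. The unused operators $\ha_i=\ha_i(e_0)$ and $\hb_i=\hb_i(e_0)$ commute with all its checks. We call them its \emph{boundary operators}. In the cyclic sequence $\ha_0,\hb_0,\ha_1,\hb_1,\dots$, neighbours anticommute and all other pairs commute.

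\begin{result}\label{res:tile}
The products $\prod_i\ha_i$ and $\prod_i\hb_i$ are stabilizer elements of the tile. Every $Z$-type string of weight $w$ that commutes with its checks is a stabilizer element times a product of at most $C_0w$ of the $\hb_i$, where $C_0$ is independent of $m$. The same holds for $X$-type strings and the $\ha_i$.
\end{result}
The proof is in End Matter, Sec.~\ref{app:tile}. A nonempty proper subproduct of the $\hb_i$ anticommutes with some $\ha_i$, so the tile encodes exactly $2m-1$ qubits. Result~\ref{res:tile} says that crossing the interior of a tile saves at most a constant factor over following its boundary.

\emph{Assembling the code.} Fix $L\ge2$. We take an \emph{outer} CSS code on $N_0\le L^{D-1}$ qubits with parameters $k_0,d_0=\Omega(L^{D-1})$, bounded check weights, and boundedly many checks per qubit. Such codes exist for every $L$, because good quantum LDPC families are known whose consecutive lengths have bounded ratio \cite{PK2,LZ}. For $D=1$ the outer code is one qubit with no checks.

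We replace each outer qubit by a patch of tiles and impose the outer checks by lattice surgery \cite{Horsman}. The use of coloured rows and columns follows work on layer codes and weight reduction \cite{Layer,YBW}. Colour the outer checks with $0,\dots,M$, where $M\ge1$ is a constant, so that checks within distance four in the qubit--check incidence graph have different colours.

The patch of an outer qubit $q$ has a \emph{frame} of qubits at those points $(x,y)\in\{0,\dots,ML\}^2$ that lie on a \emph{column} ($L$ divides $x$) or on a \emph{row} ($L$ divides $y$). Points on both are \emph{nodes}. Each of the $M^2$ squares of the frame receives a tile with $m=2L-1$. We assign its $8L-4$ boundary operators, in cyclic order, to the unit links and non-node points around the square. Horizontal links and column points receive the $\ha$'s, while vertical links and row points receive the $\hb$'s. Besides the tile checks, the patch has two kinds of checks:
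\begin{itemize}
\item \emph{Link checks.} On each horizontal link, take $\hX\hX$ on its endpoints times the one or two $\ha$'s assigned to it. On each vertical link, take $\hZ\hZ$ times the assigned $\hb$'s.
\item \emph{Point checks.} For each $\ha$ assigned to a point, take $\hX\ha$, with $\hX$ acting at that point. For each $\hb$ assigned to a point, take $\hZ\hb$.
\end{itemize}

For an outer $X$-check $\mu$ of colour $\chi$, add ancillas $(\mu,y+\frac12)$ for $0\le y<ML$, and the \emph{surgery checks}
\begin{equation}
\hat G_{\mu,y}=\hX_{\mu,y-\frac12}\hX_{\mu,y+\frac12}\prod_{q\in\mu}\hX^{q}_{\chi L,y} \label{eq:surgery}
\end{equation}
for $0\le y\le ML$, omitting absent ancillas. In each patch $q\in\mu$, multiply the link check at $(\chi L,y+\frac12)$ by $\hZ_{\mu,y+\frac12}$. Treat each outer $Z$-check $\nu$ in the same way, exchanging $X$ with $Z$ and columns with rows. End Matter, Sec.~\ref{app:code} shows that these checks define a code with
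\begin{equation}
k=k_0=\Omega(L^{D-1}),\qquad d\ge Ld_0/C_0=\Omega(L^D). \label{eq:params}
\end{equation}

\emph{The parent Hamiltonian.} In End Matter, Sec.~\ref{app:layout} we place this code in a cube of side $O(L)$ and fill the unused sites with spectators. For a constant $\ell$, the layout has three properties:
\begin{enumerate}
\item The band checks that involve both rings, and the $\hat F_r$ with $0<r<m$, are products of two $\ell$-local strings as written in Eqs.~\ref{eq:band} and \ref{eq:fold}.
\item All other checks are $\ell$-local.
\item For $s=f_j(0)$, the checks $\hat A_{j,s}$ and $\hat B_{j,g_j(s)}$ are themselves $\ell$-local.
\end{enumerate}

These properties make the checks anchored. For each tile and each $j\ge1$, list the $2m$ checks
\begin{equation*}
\hat A_{j,s},\ \hat B_{j,g_j(s)},\ \hat A_{j,s+1},\ \hat B_{j,g_j(s+1)},\ \dots
\end{equation*}
starting from $s=f_j(0)$. The first two are local, and we count them among the $\hat T_\beta$. For each later one, let $\hP^{(1)}$ be its factor on the second ring and let $\hat R$ be its predecessor. That factor anticommutes only with the two checks cyclically adjacent to it in the list, so $\hat R$ commutes with every later $\hP^{(1)}$. For $\hat F_r$, take $\hP^{(1)}=\hat O_r$ and $\hat R=\hat F_{r-1}$. The lists can be concatenated in any order.

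Given $d$, choose the least $L\ge2$ for which Eq.~\ref{eq:params} guarantees distance $d$, so that $L=O(d^{1/D})$. If $d\le cN$ with $c$ small enough, the lattice holds $\Omega(N/L^D)$ disjoint copies of the code. Filling the remaining sites with spectators gives $k=\Omega(N/L)=\Omega(N/d^{1/D})$. Result~\ref{res:kernel} identifies the kernel, and End Matter, Sec.~\ref{app:irred} proves irreducibility. This completes the proof of Result~\ref{res:main}. \done

\emph{Discussion.} Result~\ref{res:main} shows that the parent Hamiltonians of Ref.~\cite{Dooley} realize, up to constants, the best code parameters available to any stabilizer eigenspace of a finite-range Hamiltonian. At one end of the trade-off there are $2^{\Omega(N^{1-1/D})}$ degenerate scars, and at least two when $D=1$, that agree on every set of fewer than $\lfloor cN\rfloor$ qubits. In $D=2$ this means $k\propto\sqrt N$ and $d\propto N$, compared with $k=2$ and $d\propto\sqrt N$ for the toric code scars.

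These states are nonthermal, since each local check has expectation value one, whereas its infinite-temperature value is zero. By irreducibility, any operator commuting with all the $\hat H_J$ is a scalar on $\cC^\perp$. This is the commutant structure used to characterize QMBS in Ref.~\cite{MM}.

We have not proved that the individual eigenstates in $\cC^\perp$ are thermal, and we make no claim about an energy gap or stability under perturbations. The range $\ell$ is a large constant that we have not evaluated, and the couplings are not translation invariant. It would be interesting to know the optimal trade-off under translation invariance, or for two-body interactions between qubits.

\clearpage
\begin{center}{\bf\large END MATTER}\end{center}

\section{Further details for the two ingredients}\label{app:ingredients}

\emph{The maps.} The group $\mathrm{SL}_2(\mathbb{R})$ acts on the projective line, which we identify with $\mathbb{R}/\mathbb{Z}$. It acts unitarily on $L^2(\mathbb{R}/\mathbb{Z})$ by $[\pi(g^{-1})F](x)=g'(x)^{1/2}F(gx)$. We use the restricted spectral gap theorem \cite{BY}, in the form of Corollary C of Ref.~\cite{BISG}:

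\emph{Every neighbourhood of the identity contains a finite set $T$ such that $\Theta=\frac1{2|T|}\sum_{g\in T}[\pi(g)+\pi(g^{-1})]$ has norm at most $\frac12$ on the orthogonal complement of a finite-dimensional subspace.}

Choose $r$ with $2^{-r}\le\lambda/4$. Choose the neighbourhood so small that all products of $r$ of its elements or their inverses have derivatives in $[\frac12,2]$. Let the $\varphi_j$ be the $(2|T|)^r$ products appearing in $\Theta^r$, counted with multiplicity. Inversion permutes this list.

The operator $\Theta^r$ is the sum of an operator of norm at most $\lambda/4$ and a finite-rank operator. For any fixed $F\in L^2$, we have $|\langle F,1_U\rangle|\le\|F1_U\|\sqrt{|U|}$, and $\|F1_U\|\to0$ uniformly as $|U|\to0$. Hence, for small enough $\eta$,
\begin{equation*}
\langle1_U,\Theta^r1_V\rangle\le\tfrac{\lambda}{2}\sqrt{|U||V|}\qquad(|U|,|V|\le\eta).
\end{equation*}
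Since $\varphi_j'\ge\frac12$, Eq.~\ref{eq:expand} follows. Repeating the list makes $\Delta$ as large as we wish.

\emph{The subspaces.} Take subspaces of dimensions $\lfloor\frac{\Delta+1}2\rfloor$ and $\lceil\frac{\Delta+1}2\rceil$ that meet in a line. Their orthogonal complements also meet in a line. Apply the same uniformly random invertible matrix to both subspaces to obtain $K$ and $K'$.

Each of $K,K',K^\perp,K'^\perp$ contains a given nonzero vector with probability at most $2^{-\Delta/2}$. At most $2\cdot2^{0.47\Delta}$ vectors have fewer than $\Delta/10$ ones among the coordinates $1,\dots,\Delta$. The weight condition therefore holds with probability tending to one. The pair $(u^*,v^*)$ is uniform among orthogonal pairs of nonzero vectors, so $u^*_0=v^*_0=1$ with probability tending to $\frac14$. For large $\Delta$, both conditions can be met.

\section{Further details for Result \ref{res:tile} (the tile)}\label{app:tile}

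We first prove a rigidity statement on the circle. The idea of gradually enlarging a window comes from Ref.~\cite{PK1}, where the maps are rotations and preserve the window length. Here we have to compare different lengths.

\begin{lemma}\label{lem:rigid}
Let $\kappa,\kappa'$ be step functions of period one, with values in $K,K'$ respectively, or in $K^\perp,K'^\perp$. Suppose that for each $j\ge1$ the $j$th coordinate of $\kappa(x)+\kappa'(\varphi_j(x))$ is constant outside a set $\cN_j\subset\mathbb{R}/\mathbb{Z}$. Suppose also that $\cN=\bigcup_j\cN_j$ and $\bigcup_j\varphi_j(\cN_j)$ have measure at most $\epsilon\le\epsilon_0=10^{-4}\delta^2\eta$. Then each of $\kappa,\kappa'$ is constant outside a set of measure at most $68\epsilon/\delta$.
\end{lemma}

For $t>0$, let $\cD_t(x)$ be the fraction of points $y$ in the window $[x-t,x+t]$ with $\kappa(y)\ne\kappa(x)$. Put $\rho(\tau)=|\{x:\kappa(x+\tau)\ne\kappa(x)\}|$ and
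\begin{equation*}
R(t)=\int_0^1\cD_t(x)\,dx=\frac1t\int_0^t\rho(\tau)\,d\tau .
\end{equation*}
The function $R$ is continuous and tends to zero as $t\to0$. Since $\rho(2\tau)\le2\rho(\tau)$, it obeys $R(2t)\le2R(t)$. Define $\cD'_t$ and $R'$ from $\kappa'$ in the same way, and let $R_*=\max(R,R')$.

Fix $t$ with $R_*(t)\le\delta\eta/128$, and set
\begin{equation*}
U=\{\cD_t\ge\tfrac14\},\qquad V=\{\cD'_{2t}\ge\delta/64\}.
\end{equation*}
Markov's inequality gives $|U|\le4R_*(t)\le\eta$ and $|V|\le128R_*(t)/\delta\le\eta$.

Suppose that $\kappa(x)\ne\kappa(x+\tau)$ with $0\le\tau\le t$. The two windows overlap in length at least $t$, and at each point of the overlap $\kappa$ differs from one of these two values. So $\cD_t(x)+\cD_t(x+\tau)\ge\frac12$, and $x$ or $x+\tau$ lies in $U$. This shows that
\begin{equation}
R(t)\le2|U|. \label{eq:RU}
\end{equation}

Obtain $U_0$ from $U$ by deleting $\cN$ and all points for which $\cN$ fills more than a fraction $\delta/16$ of the window. By Markov's inequality, $|U\setminus U_0|\le17\epsilon/\delta$.

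Let $x\in U_0$. Distinct values of $\kappa$ differ in at least $\delta\Delta$ coordinates $j\ge1$. The fraction of the window on which the $j$th coordinate differs from that of $\kappa(x)$ therefore has average at least $\delta/4$ over $j$. It is thus at least $\delta/8$ for at least $\delta\Delta/8$ indices $j$.

For such a $j$, removing $\cN$ leaves a set of length at least $\delta t/8$. Its image under $\varphi_j$ has length at least $\delta t/16$ and lies within $2t$ of $\varphi_j(x)$. On this image $\kappa'$ differs from $\kappa'(\varphi_j(x))$. Hence $\varphi_j(x)\in V$.

Equation~\ref{eq:expand} now gives $(\delta/8)|U_0|\le\lambda\sqrt{|U_0||V|}$, so
\begin{equation*}
|U_0|\le2^{13}\lambda^2\delta^{-3}R_*(t)=\tfrac14R_*(t).
\end{equation*}
With Eq.~\ref{eq:RU}, we obtain $R(t)\le\frac12R_*(t)+34\epsilon/\delta$. The inverse maps give the same bound for $R'(t)$. We have shown that
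\begin{equation*}
R_*(t)\le\delta\eta/128\quad\Longrightarrow\quad R_*(t)\le68\epsilon/\delta<\delta\eta/128 .
\end{equation*}
By continuity from $t\to0$, the bound $68\epsilon/\delta$ holds for all $t$. Finally, $R(1)$ is the probability that $\kappa$ differs at two independent uniform points. Some value of $\kappa$ is therefore taken outside a set of measure at most $R(1)$, and likewise for $\kappa'$. \done

We now prove Result~\ref{res:tile}.

\emph{The two relations.} By Eq.~\ref{eq:ab}, $\prod_i\hb_i(v)=1$ for $v\in K$ and $\prod_i\ha_i(u)=1$ for $u\in K^\perp$. The same holds on the second ring with $K'$. Multiply all $Z$-type fold checks and all $\hat B_{j,i}$ with $v^*_j=1$. The product is
\begin{equation*}
\prod_s\hb'_s(v^*)\prod_i\hb_i(v^*+e_0)=\prod_i\hb_i .
\end{equation*}
The vector $u^*$ gives $\prod_i\ha_i$ in the same way.

\emph{Potentials.} Let $\hE$ be a $Z$-type string of weight $w$ that commutes with the checks. Write its part on the first ring as $\prod_i\hZ_i(z_i)$, and extend $z_i$ periodically to $i\in\mathbb{Z}$. Define $\kappa_i\in K$, up to an additive constant in $K$, and $\sigma_i$ by
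\begin{equation}
\kappa_i+\kappa_{i-1}=pz_i,\qquad\sigma_i=\kappa_i+\bar pz_i. \label{eq:potZ}
\end{equation}
Then $z_i=\sigma_i+p\sigma_{i-1}$, and $\hE$ anticommutes with $\ha_i(u)$ exactly when $u\cdot(\sigma_i+\sigma_{i-1})=1$. Define $\kappa'_s$ and $\sigma'_s$ on the second ring likewise. Commutation with the $\hat A_{j,s}$ says that, for each $j\ge1$,
\begin{equation}
e_j\cdot(\sigma_{g_j(s)}+\sigma'_s)=\xi_j\quad\text{is independent of }s. \label{eq:xi}
\end{equation}

For an $X$-type string with first-ring part $\prod_i\hX_i(z_i)$, take instead $\kappa_i\in K^\perp$ with
\begin{equation}
\kappa_i+\kappa_{i+1}=\bar p^Tz_i,\qquad\sigma_i=\kappa_i+p^Tz_i. \label{eq:potX}
\end{equation}
Now $z_i=\sigma_i+\bar p^T\sigma_{i+1}$, and commutation with $\hb_i(v)$ is determined by $v\cdot(\sigma_i+\sigma_{i+1})$. Commutation with the $\hat B_{j,i}$ says that $e_j\cdot(\sigma_i+\sigma'_{f_j(i)})$ is a constant $\xi_j$, which again implies Eq.~\ref{eq:xi}. We write the remaining steps for $Z$-type strings. They apply to $X$-type strings after exchanging $\ha$ with $\hb$, $u^*$ with $v^*$, and each subspace with its orthogonal complement.

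\emph{Reduction to the boundary.} After one turn of their rings, $\sigma$ and $\sigma'$ change by constants $Q\in K$ and $Q'\in K'$. Equation~\ref{eq:xi} gives $Q+Q'\in\{0,e_0\}$. Since $u^*\cdot(Q+Q')=0$ and $u^*_0=1$, we have $Q=Q'\in\{0,v^*\}$. The product of the $X$-type fold checks is $\prod_s\ha'_s(e_0)$, and commutation with it gives $Q'_0=0$. Hence $Q=Q'=0$, the potentials are periodic, and
\begin{equation}
\hE=\prod_i\hb_i(\sigma_i)\prod_s\hb'_s(\sigma'_s). \label{eq:E}
\end{equation}

Split Eq.~\ref{eq:E} according to the coordinate $j$. The $j=0$ part on the second ring has the form $\prod_r\hat O_r^{\omega_r}$. Commutation with $\hat F_0$ gives $\omega_1=\omega_{-1}$, and commutation with $\hat F_r$ for $0<r<m$ gives $\omega_{r+1}+\omega_{-r-1}=\omega_{r-1}+\omega_{-r+1}$. So $\omega_r=\omega_{-r}$ for all $r$, and this part is a product of fold checks.

If $j\ge1$ and $\xi_j=0$, the $j$th part equals $\prod_i\hat B_{j,i}^{\,e_j\cdot\sigma_i}$. In the $X$-type case it equals $\prod_s\hat A_{j,s}^{\,e_j\cdot\sigma'_s}$. When all $\xi_j$ vanish, we therefore have
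\begin{equation}
\hE=(\text{stabilizer element})\times\prod_i\hb_i^{\,e_0\cdot\sigma_i}. \label{eq:reduce}
\end{equation}
The additive constants in $\kappa$ and $\kappa'$ can always be chosen to achieve this. Indeed, $K+K'=(u^*)^\perp$ projects onto all values of the coordinates $1,\dots,\Delta$. This expresses $\hE$ with at most $2m$ boundary operators, which suffices when $w/m$ exceeds any fixed positive constant.

\emph{Small weight.} Set $\kappa(x)=\kappa_{\lfloor2mx\rfloor}$ and $\kappa'(x)=\kappa'_{\lfloor mx\rfloor}$. Given $x$ and $j$, put $s=\lfloor m\varphi_j(x)\rfloor$. The derivative bound implies $|g_j(s)-\lfloor2mx\rfloor|\le4$.

Suppose that $\hE$ acts trivially within four sites of $\lfloor2mx\rfloor$ on the first ring, and at $s$ on the second. Then $\kappa(x)=\sigma_{g_j(s)}$ and $\kappa'(\varphi_j(x))=\sigma'_s$, so Eq.~\ref{eq:xi} applies. The excluded $x$ have measure at most $5w/m$. For small $w/m$, Lemma~\ref{lem:rigid} therefore applies with $\epsilon=10\Delta w/m$.

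Choose the additive constants so that the constant values in the lemma are zero. Since $\sigma=\kappa$ and $\sigma'=\kappa'$ away from the support of $\hE$, the potentials $\sigma,\sigma'$ are then nonzero on at most
\begin{equation*}
3m\cdot68\epsilon/\delta+w=C_1w
\end{equation*}
sites in total, where $C_1=20400\Delta+1$. If $C_1w<m$, then for each $j$ one of the $m$ disjoint pairs $(g_j(s),s)$ avoids all these sites, and so $\xi_j=0$. Equation~\ref{eq:reduce} then holds with at most $C_1w$ boundary operators. \done

\section{Further details for the assembled code}\label{app:code}

Throughout this section we work inside the code spaces of the tiles. Each supplies $4L-3$ qubits, and its only relations are $\prod\ha_i=\prod\hb_i=1$.

\emph{Commutation.} An $X$-check and a $Z$-check contain anticommuting factors only in the following cases.
\begin{itemize}
\item A link check meets a point check at an endpoint. The frame qubit and one pair of neighbouring boundary operators give two signs.
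\item A horizontal and a vertical link meet at a node. The node and the unique tile bordering both links give two signs.
\item A surgery check meets a link check on its line. A frame qubit and an ancilla give two signs.
\item Surgery checks of $\mu$ and $\nu$ meet at a node of each patch in $\mu\cap\nu$. The number of these patches is even.
\end{itemize}
So all checks commute.

\emph{Number of logical qubits.} Let $\bar X_q$ be the product of $\hX$ along the column $x=0$ of patch $q$, and let $\bar Z_q$ be the product of $\hZ$ along the row $y=0$. Substituting these for the Pauli operators of the outer qubits maps outer logical operators to strings that commute with all checks. It also preserves their commutation relations. Thus $k\ge k_0$.

In one patch, the number of qubits minus the number of link and point checks is
\begin{align*}
&(M+1)^2+2M(M+1)(L-1)+M^2(4L-3)\\
&\qquad-2M(M+1)L-4M^2(L-1)=1 .
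\end{align*}
Each outer check adds $ML$ ancillas and $ML+1$ checks. The overall difference is therefore the same as for the outer code. To obtain $k\le k_0$, it suffices to show that our checks have no more independent relations than the outer checks.

Consider a relation among the $X$-checks. To cancel on the ancillas of $\mu$, it must contain all of the $\hat G_{\mu,y}$ or none. It thus selects a set of outer checks. The string $\bar Z_q$ commutes with all link and point checks, and anticommutes with $\prod_y\hat G_{\mu,y}$ exactly when $q\in\mu$. So each $q$ lies in an even number of selected checks, and the selection is an outer relation.

If the selection is empty, cancellation on the frame qubits along each open row excludes all link checks. The point checks then involve a proper subset of the $\ha$'s of each tile, so they are excluded too. Our relations therefore inject linearly into the outer relations. The same holds for $Z$-checks, and $k=k_0$. In particular, the substituted operators form a complete set of logical operators.

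\emph{Distance.} For each integer $0\le x\le ML$ we define a string $\bar X_q^{(x)}$. If $x$ is a column, it is the product of $\hX$ along that column. Otherwise it is the product of $\hX$ on the $M+1$ frame points with abscissa $x$ and, in each tile crossed by this vertical line, of all $\ha$'s to the left of the line.

Multiply the horizontal link checks of patch $q$ at abscissa $x+\frac12$. If $x$ or $x+1$ is a column, also include the point checks on that column belonging to the tiles that border these links. Using $\prod\ha_i=1$, we find that
\begin{equation}
\bar X_q^{(x)}\,\bar X_q^{(x+1)}\prod_{\nu\ni q}\hX_{\nu,x+\frac12}\in\cS, \label{eq:shift}
\end{equation}
where $\nu$ runs over the outer $Z$-checks on $q$.

Let $\hE$ be a non-trivial $Z$-type logical operator of weight $w$. Define $\zeta_x\in\F^{N_0}$ by setting $\zeta_x(q)=1$ when $\hE$ anticommutes with $\bar X_q^{(x)}$. By Eq.~\ref{eq:shift}, $\zeta_x+\zeta_{x+1}$ is a sum of outer $Z$-checks.

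For an outer $X$-check $\mu$ of colour $\chi$, we have $\prod_y\hat G_{\mu,y}=\prod_{q\in\mu}\bar X_q^{(\chi L)}$. So $\zeta_{\chi L}$ satisfies the check $\mu$, and hence every $\zeta_x$ does. All the $\zeta_x$ thus represent the same outer logical operator. It is non-trivial, since otherwise $\hE$ would commute with a complete set of logical operators. Therefore $|\zeta_x|\ge d_0$ for every $x$.

By Result~\ref{res:tile}, with $C_0\ge1$, the string $\hE$ is equivalent to a product of at most $C_0w$ factors. Each is a $\hb$, or a $\hZ$ on a frame qubit or an ancilla. A factor located at a frame point of patch $q$ with abscissa $x$ anticommutes only with $\bar X_q^{(x)}$. A $\hb$ on a vertical link commutes with all these strings, because its two neighbouring $\ha$'s lie on the same side of every integer vertical line crossing the tile. Ancilla factors also commute with them. Hence
\begin{equation*}
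C_0w\ge\sum_x|\zeta_x|\ge Ld_0 .
\end{equation*}
Exchanging rows with columns and $X$ with $Z$ treats $X$-type operators, and proves Eq.~\ref{eq:params}.

\section{Further details for the layout}\label{app:layout}

We first assign qubits to the cells of a $D$-dimensional grid of side $O(L)$, with boundedly many qubits per cell. For $D=1$ there is one frame, with $M=1$, and we send $(x,y)$ to the cell $x+y$.

For $D\ge2$, identify pointwise the columns, or the rows, that are joined by an outer check. An equivalence class of points involves $X$-checks of only one colour and $Z$-checks of only one colour. By the colouring rule it involves at most one check of each type, so its size is bounded. The frames therefore form a graph of bounded degree, with $O(L^{D-1})$ nodes joined by segments of $L$ links. Place the nodes on $\{1,\dots,L\}^{D-1}\times\{0\}$, with boundedly many per cell.

Orient the segments. Greedy colouring splits them into boundedly many groups, each having distinct initial cells and distinct final cells. Each group extends to a permutation of $\{1,\dots,L\}^{D-1}$. Any such permutation can be realized by $2DL$ rounds of disjoint nearest-neighbour swaps. This follows from the routing numbers $\mathrm{rt}(\text{path of }L\text{ sites})\le L$ and $\mathrm{rt}(G\times G')\le2\,\mathrm{rt}(G)+\mathrm{rt}(G')$ \cite{ACG}.

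Let each segment follow its trajectory, using the last coordinate as time, and then return straight to height zero. This path has $4DL$ steps, and we place the $n$th point of the segment at step $4Dn$. Each group visits any cell at most twice. Identified frame points now share a cell, and neighbouring frame points are a bounded distance apart.

In every dimension, put each ancilla at an endpoint of its link. For each tile, put site $i$ of the first ring at the frame point to which $\ha_i$ is assigned, or at an endpoint if it is assigned to a link. Put site $s$ of the second ring in the same cell as the first-ring site numbered
\begin{equation*}
\min_{1\le j\le\Delta}\mathrm{dist}_{\mathbb{Z}_m}\big(s,f_j(0)\big).
\end{equation*}
This map is at most $2\Delta$-to-one. It sends neighbours to equal or neighbouring sites, and it sends every $f_j(0)$ to site $0$.

Finally, expand each cell into a cube of constant size, large enough to hold its qubits and two neighbouring spectators. All factors in Eqs.~\ref{eq:band} and \ref{eq:fold} involve boundedly many consecutive ring sites, which gives property 1. Every link, point and surgery check lies near one identified frame point, and each remaining tile check is a single such factor. This gives property 2. For $s=f_j(0)$, both factors of $\hat A_{j,s}$ and of $\hat B_{j,g_j(s)}$ lie near site $0$ of the first ring, which gives property 3.

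\section{Further details for irreducibility}\label{app:irred}

Every cell contains spectators. Enlarge $\ell$ by a constant, so that any two neighbouring cells fit in a cube of side $\ell$, as does any $\hat T_\beta$ together with a further spectator. Let $\mathcal A$ be the complex algebra generated by the terms of Eq.~\ref{eq:H}. For a spectator $o$, put $\hat n_o=(1-\hZ_o)/2$.

Let $\hP$ be a single-qubit Pauli operator on another qubit near $o$. The factorization $\hZ_o=(\hP)(\hP\hZ_o)$ shows that $\hat n_o\hP\in\mathcal A$, and squaring gives $\hat n_o\in\mathcal A$. For nearby spectators $o,o'$ and any $\hP$ acting on neither,
\begin{equation*}
\hat n_o\hP=\hat n_o(\hat n_{o'}\hP)+(\hat n_o\hX_{o'})(\hat n_{o'}\hP)(\hat n_o\hX_{o'}).
\end{equation*}
Iterating along a path of spectators gives $\hat n_o\hP\in\mathcal A$ for $\hP$ on any qubit other than $o$. So $\mathcal A$ contains every operator on the range of $\hat n_o$.

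Let $\cW$ be an invariant subspace. The terms are Hermitian, so $\cW^\perp$ is invariant too. If $\hat n_o\cW\ne0$ for one $o$, then $\cW$ contains the range of $\hat n_o$. Since $\hat n_{o'}\hat n_o\ne0$, it then contains the range of every $\hat n_{o'}$. Consequently one of $\cW$ and $\cW^\perp$, which we call $\cW_0$, is annihilated by all the $\hat n_o$.

For a local check $\hat T_\beta$ and a nearby spectator $o$ outside its support, $\hX_o(1-\hat T_\beta)$ is a term of Eq.~\ref{eq:H}. It maps $\cW_0$ both into $\cW_0$ and into the range of $\hat n_o$, hence to zero. So $\hat T_\beta=1$ on $\cW_0$.

Proceeding in the anchored order, $\hP^{(1)}_\alpha-\hP^{(2)}_\alpha$ maps $\cW_0$ both into $\cW_0$ and into the space where $\hat R_\alpha=-1$, hence to zero. So $\hP_\alpha=1$ on $\cW_0$ for all $\alpha$, and $\cW_0\subseteq\cC$. If $\cW\subseteq\cC^\perp$, it follows that $\cW=0$ or $\cW=\cC^\perp$. \done

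\end{document}
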